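# Smashing t-structures with Grothendieck hearts, without nondegeneracy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Laking proved that a left nondegenerate t-structure on the base of a compactly generated derivator has a definable coaisle if and only if it is smashing and has a Grothendieck heart. We prove this equivalence for all t-structures on every compactly generated triangulated category whose compact objects form a category of cardinality at most $\aleph_\omega$. No enhancement is needed. The bound $\aleph_\omega$ is optimal in ZFC, assuming the consistency of infinitely many supercompact cardinals. The bound can be dropped if Gödel's $L$ has no weakly compact cardinal, whereas a weakly compact cardinal yields a counterexample over a valuation domain.

## 1. Introduction

Let $\mathcal T$ be a compactly generated triangulated category, and let $\mathcal T^c$ be a skeleton of its compact objects. Write $|\mathcal T^c|$ for the maximum of $\aleph_0$ and the number of morphisms of $\mathcal T^c$. A subcategory is *definable* if it has the form
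$$\{X : \operatorname{Hom}(g,X)=0\text{ for all }g\in\mathcal I\}$$
for a set $\mathcal I$ of morphisms of $\mathcal T^c$. This agrees with the definition in [La], as one sees by completing $g$ to a triangle.

Let $\mathbf t=(\mathcal U,\mathcal V)=(\mathcal T^{\le-1},\mathcal T^{\ge0})$ be a t-structure with heart $\mathcal G$. Consider the following conditions.

- **(D)** $\mathcal V$ is definable.
- **(G)** $\mathbf t$ is smashing, that is, $\mathcal V$ is closed under coproducts, and $\mathcal G$ is a Grothendieck category.
- **(H)** $\mathcal V$ is closed under directed homotopy colimits. Here $\mathcal T$ must be the base of a strong stable derivator.

### Previous results

Laking's main theorem [La, Theorem 4.6], building on [AMV] and [SSV], says that these conditions are equivalent when $\mathcal T$ is the base of such a derivator and $\mathbf t$ is *left nondegenerate*, meaning $\bigcap_n\Sigma^n\mathcal U=0$. They are then also equivalent to $\mathbf t$ coming from a pure-injective partial cosilting object. That last condition forces left nondegeneracy, so we do not consider it further.

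Saorín and Šťovíček [SS, Theorem 1.3 and §8] proved (D)⇒(G) for all t-structures, without an enhancement. They also obtained (D)⇔(H) without nondegeneracy [SS, Remark 8.9]. Parra and Saorín [PS, §5] ask how far Laking's equivalences extend.

The remaining implication is (G)⇒(D). To my knowledge, it was known in general only for left nondegenerate t-structures [AMV, La] and for t-structures with zero heart, that is, smashing localisations [K1, K2].

### New results

**Theorem A.** For every t-structure on $\mathcal T$, condition (D) holds if and only if (G) holds and $\operatorname{Hom}(K,-)\colon\mathcal G\to\mathrm{Ab}$ preserves directed colimits for every compact $K$.

The main point is to decide when this extra condition is automatic. Call a regular uncountable cardinal $\lambda$ *exceptional* if it is not the successor of a regular cardinal and the square principle $\square(\lambda)$ fails. An exceptional cardinal is at least $\aleph_{\omega+1}$. By results of Jensen and Todorcevic [T1, (1.10)], it is weakly compact in $L$.

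**Theorem B.** Suppose that no cardinal $\lambda\le|\mathcal T^c|$ is exceptional. Then (D)⇔(G) for **every** t-structure on $\mathcal T$, and both conditions are equivalent to (H) when (H) is defined. In particular, this conclusion holds:

1. in ZFC, whenever $|\mathcal T^c|\le\aleph_\omega$;
2. for every $\mathcal T$, if $L$ has no weakly compact cardinal.

Part (1) covers the stable homotopy category and the derived category of every dg ring of cardinality at most $\aleph_\omega$. Both parts are sharp.

**Theorem C.** In each of the following situations there is a valuation domain $R$ with $|R|=|\mathrm D(R)^c|=\lambda$ and a t-structure on $\mathrm D(R)$ satisfying (G), but neither (D) nor (H).

1. $\lambda$ is the least weakly compact cardinal.
2. $\lambda=\aleph_{\omega+1}$, in a suitable forcing extension of any model with infinitely many supercompact cardinals.

Theorems B and C(1) immediately give the following.

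**Corollary D.** The existence of a counterexample to Laking's equivalence (D)⇔(G) with nondegeneracy omitted is equiconsistent with the existence of a weakly compact cardinal. If $V=L$, the equivalence holds for all $\mathcal T$ with $|\mathcal T^c|\le\mu$ if and only if there is no weakly compact cardinal $\le\mu$.

The positive results rest on Theorem 3.3, which shows that a coproduct-preserving δ-functor can fail to preserve directed colimits only because of an exceptional cardinal. Theorem C(2) rests on Theorem 6.4, an additivity theorem for derived limits.

Throughout, a *$\lambda$-chain* is a diagram indexed by the ordinal $\lambda$. It need not be continuous.

## 2. Decomposing a cardinal into trees

A *tree order* on $\lambda$ is a partial order $\preceq$, contained in the usual order, in which the predecessors of each element are linearly ordered.

Call a regular uncountable cardinal $\lambda$ *arboreal* if its usual order is the union of an increasing sequence $(\preceq_i)_{i<\theta}$ of tree orders, where $\theta<\lambda$ is an infinite cardinal and no $\preceq_i$ has a linearly ordered subset of size $\lambda$. This reformulates the existence of an unbounded subadditive colouring, and the next lemma is known in that language.

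**Lemma 2.1.** Every regular uncountable cardinal that is not exceptional is arboreal.

*Proof.* First let $\lambda=\theta^+$ with $\theta$ regular. This case is due to Todorcevic [T2]. By recursion on $\beta<\lambda$, we write $\beta$ as an increasing union of sets $A_i^\beta$ $(i<\theta)$, each of size $<\theta$, such that
$$\alpha\in A_i^\beta\ \Longrightarrow\ A_i^\alpha=A_i^\beta\cap\alpha .$$
Put $A_i^0=\emptyset$ and $A_i^{\gamma+1}=A_i^\gamma\cup\{\gamma\}$.

For a limit $\beta$, choose an increasing cofinal sequence $(\gamma_\xi)$ of length at most $\theta$. By regularity, choose strictly increasing $i_\xi<\theta$ such that $\gamma_\zeta\in A^{\gamma_\xi}_{i_\xi}$ for all $\zeta<\xi$. Put
$$A_i^\beta=\bigcup_{\xi:\ i_\xi\le i}\bigl(A_i^{\gamma_\xi}\cup\{\gamma_\xi\}\bigr).$$
This union has fewer than $\theta$ terms, each an initial segment of the later ones, so the requirements hold. Define $\alpha\prec_i\beta$ to mean $\alpha\in A_i^\beta$. These are tree orders in which every element has fewer than $\theta$ predecessors, as required.

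Now assume $\square(\lambda)$. By Lambie-Hanson and Lücke [LL, Theorem 3.4], there are clubs $C_{\beta,i}\subseteq\beta$, defined for limit $\beta<\lambda$ and $i(\beta)\le i<\omega$ and increasing in $i$, with these properties:

- if $\alpha$ is a limit point of $C_{\beta,i}$, then $i\ge i(\alpha)$ and $C_{\alpha,i}=C_{\beta,i}\cap\alpha$;
- each limit $\alpha<\beta$ is a limit point of some $C_{\beta,i}$;
- there is no club $D\subseteq\lambda$ such that, for each limit point $\alpha$ of $D$, the set $D\cap\alpha$ is some $C_{\alpha,i}$.

Let $\alpha\prec_i\beta$ mean that $C_{\beta,i}$ is defined and $\alpha<\beta$ is a limit point of it. These are increasing tree orders on the limit ordinals below $\lambda$, and their union is the usual order. The union of the $C_{\beta,i}$ along a $\preceq_i$-linearly ordered set of size $\lambda$ would be a forbidden club $D$. Finally, identify the set of limit ordinals with $\lambda$ by its increasing enumeration. ∎

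## 3. From coproducts to directed colimits

Let $\mathcal A$ be an AB5 abelian category. Let $F=(F^n)_{n\in\mathbb Z}$ be an exact δ-functor $\mathcal A\to\mathrm{Ab}$, so that short exact sequences give natural long exact sequences. **Assume that every $F^n$ preserves coproducts.**

Call a chain $(X_\alpha)$ *good* if $\varinjlim F^n(X_\alpha)\to F^n(\varinjlim X_\alpha)$ is bijective for all $n$. By the five lemma, if two terms of a short exact sequence of chains are good, so is the third.

For an infinite regular $\lambda$, call $F$ *$\lambda$-tight* if these maps are surjective whenever $(X_\alpha)_{\alpha<\lambda}$ is an increasing chain of subobjects of an object.

**Lemma 3.1.** If $F$ is $\lambda$-tight, then every $\lambda$-chain is good.

*Proof.* First let $X=\bigcup X_\alpha$ be an increasing union. An element $x\in F^n(X_\alpha)$ that vanishes in $F^n(X)$ comes from $F^{n-1}(X/X_\alpha)$. By tightness it comes from some $F^{n-1}(X_\beta/X_\alpha)$, so it vanishes in $F^n(X_\beta)$. Thus chains of monomorphisms are good.

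For an arbitrary chain, use the exact sequence of chains
$$0\to N_\alpha\to\bigoplus_{\beta\le\alpha}X_\beta\to X_\alpha\to0 .$$
Its first two terms are chains of monomorphisms. ∎

**Proposition 3.2.** If $\lambda$ is arboreal and all chains of length $<\lambda$ are good, then $F$ is $\lambda$-tight.

*Proof.* Let $X=\bigcup_{\alpha<\lambda}X_\alpha$ and $x\in F^n(X)$. Choose tree orders $(\preceq_i)_{i<\theta}$ as in §2. Comparing cocones gives
$$X=\varinjlim_{i<\theta}\ \operatorname*{colim}_{t\in(\lambda,\preceq_i)}X_t .$$
Since $\theta<\lambda$, there is one of these orders, say $\preceq$, such that $x$ lifts to some $y\in F^n(Y)$, where $Y=\operatorname{colim}_{(\lambda,\preceq)}X_t$.

Let $T_\xi$ be the set of nodes of height $\xi$ in this tree, and $T_{<\xi}$ the set of nodes of smaller height. For a $\preceq$-downward closed set $S$, put $Y(S)=\operatorname{colim}_{t\in S}X_t$. Put $X_t^-=\bigcup_{s\prec t}X_s$. Since the predecessors of $t$ are linearly ordered, AB5 gives $X_t^-=\operatorname{colim}_{s\prec t}X_s$.

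*Step 1: adjoining nodes.* Let $S$ be downward closed, and let $E$ be a set of minimal nodes of its complement. Comparing cocones shows that $Y(S\cup E)$ is the pushout of
$$Y(S)\longleftarrow\bigoplus_{t\in E}X_t^-\longrightarrow\bigoplus_{t\in E}X_t .$$
The right-hand arrow is a monomorphism. We obtain a natural exact sequence
$$0\to Y(S)\to Y(S\cup E)\to\bigoplus_{t\in E}X_t/X_t^-\to0. \tag{1}$$
Also, $Y(-)$ takes increasing unions to colimits. By transfinite induction and AB5, every $Y(S)\to Y$ is a monomorphism.

*Step 2: $y$ comes from $F^n(Y(T_{<\xi}))$ for some $\xi<\lambda$.* Every node of height at least $\xi$ lies above exactly one node of $T_\xi$. Comparing cocones therefore gives
$$Y/Y(T_{<\xi})=\bigoplus_{t\in T_\xi}Z_t,\qquad Z_t=\operatorname*{colim}_{s\succeq t}X_s/X_t^- .$$
For $\xi<\eta$, the projection $Y/Y(T_{<\xi})\to Y/Y(T_{<\eta})$ maps $Z_t$ into the sum of the $Z_s$ with $s\in T_\eta$ and $s\succ t$.

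Since $F^n$ preserves coproducts, the image of $y$ in $\bigoplus_{t\in T_\xi}F^n(Z_t)$ has a finite support $S_\xi\subseteq T_\xi$. By the preceding paragraph, taking the predecessor at height $\xi$ maps $S_\eta$ into $S_\xi$.

If all $S_\xi$ $(\xi<\lambda)$ were nonempty, this inverse system of finite sets would have a nonempty limit. That would give a linearly ordered subset of the tree of size $\lambda$, which is impossible. So some $S_\xi$ is empty, and exactness proves the claim.

*Step 3: for each $\xi<\lambda$, the $\lambda$-chain $\alpha\mapsto Y(T_{<\xi}\cap\alpha)$ is good.* Note that $\alpha=\{\beta:\beta<\alpha\}$ is downward closed. We induct on $\xi$, the case $\xi=0$ being trivial.

By (1), the chain for $\xi+1$ is an extension of the chain
$$\alpha\longmapsto\bigoplus_{t\in T_\xi\cap\alpha}X_t/X_t^-$$
by the chain for $\xi$. The displayed chain is a coproduct of eventually constant chains, so it is good.

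At a limit $\xi$, the chain is the colimit of the earlier ones. It is good because $F$ preserves colimits of length $\xi$ and colimits commute with each other.

By Steps 2 and 3, $y$ comes from $F^n(Y(T_{<\xi}\cap\alpha))$ for some $\alpha<\lambda$. The map $Y(T_{<\xi}\cap\alpha)\to X$ factors through $X_\alpha$. Hence $x$ comes from $F^n(X_\alpha)$. ∎

**Theorem 3.3.** If $F$ is $\lambda$-tight for every exceptional $\lambda$, then every $F^n$ preserves filtered colimits.

*Proof.* It suffices to treat well-ordered chains [AR, 1.5 and 1.7], and by cofinality only those of regular length $\lambda$. We induct on $\lambda$.

For $\lambda=\omega$, apply $F$ to the exact sequence
$$0\to\bigoplus X_k\xrightarrow{1-\mathrm{shift}}\bigoplus X_k\to\varinjlim X_k\to0 .$$
On $\bigoplus F^n(X_k)$, the map $1-\mathrm{shift}$ is injective with cokernel $\varinjlim F^n(X_k)$. So the chain is good.

For uncountable $\lambda$, the functor $F$ is $\lambda$-tight, either by hypothesis or by Lemma 2.1 and Proposition 3.2. Now apply Lemma 3.1. ∎

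## 4. Proofs of Theorems A and B

Let $\mathbf y\colon\mathcal T\to\operatorname{Mod}\text{-}\mathcal T^c$ be the restricted Yoneda functor. Call an additive functor $\Phi$ from $\mathcal T$ to an AB5 category *continuous* if
$$\varinjlim_{C\to X}\Phi(C)\longrightarrow\Phi(X)$$
is invertible for every $X$. The colimit runs over the filtered category of maps from objects of $\mathcal T^c$ to $X$.

Directed colimits of continuous functors are continuous. In a five-term exact sequence of functors, the middle term is continuous if the other four are. We also use the following theorem of Krause [K1, §2].

> **(K)** A coproduct-preserving homological functor $\Phi$ from $\mathcal T$ to an AB5 category has the form $\overline\Phi\circ\mathbf y$, where $\overline\Phi$ is exact and preserves coproducts.

Such a functor is continuous, because $\mathbf yX=\varinjlim_{C\to X}\mathbf yC$.

**Lemma 4.1.** Let $\mathcal D$ be the common kernel of a family of continuous functors. If $\mathcal D$ is closed under products, then it is definable.

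*Proof.* Let $\mathcal I$ consist of the morphisms $g$ of $\mathcal T^c$ with $\operatorname{Hom}(g,D)=0$ for all $D\in\mathcal D$. Suppose $\operatorname{Hom}(g,X)=0$ for all $g\in\mathcal I$. We must show $X\in\mathcal D$. By continuity, it suffices to show $\Phi(f)=0$ for each $\Phi$ in the family and each $f\colon C\to X$ with $C\in\mathcal T^c$.

For each $g\colon B\to C$ in $\mathcal T^c$ outside $\mathcal I$, choose $h_g\colon C\to D_g$ with $D_g\in\mathcal D$ and $h_gg\ne0$. These maps define $h\colon C\to D=\prod D_g$, and $D\in\mathcal D$.

Since $\Phi(D)=0$, continuity and AB5 show that $\Phi(C)$ is the directed union of the subobjects $\ker\Phi(a)$, where $a\colon C\to C'$ runs over the maps in $\mathcal T^c$ through which $h$ factors. For such an $a$, its fibre $g\colon B\to C$ satisfies $hg=0$, so $g\in\mathcal I$. Then $fg=0$, so $f$ factors through $a$. Hence $\Phi(f)$ vanishes on each $\ker\Phi(a)$, and $\Phi(f)=0$. ∎

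For the next two results, **assume that $\mathbf t$ is smashing and $\mathcal G$ is AB5**. The truncation functors then preserve coproducts, and coproducts in $\mathcal G$ are those of $\mathcal T$. So (K) applies to the cohomology functors $H^p\colon\mathcal T\to\mathcal G$.

If $\mathbf t$ is left nondegenerate, then $\mathcal V=\bigcap_{p<0}\ker H^p$, and Lemma 4.1 already recovers the known case. In general we need two further functors, for each compact $K$.

The first is the coproduct-preserving exact δ-functor
$$F_K^n=\operatorname{Hom}(K,\Sigma^n-)\colon\mathcal G\to\mathrm{Ab}.$$
The second is
$$\Theta_K(X)=\varinjlim_m\operatorname{Hom}(K,\tau^{\ge m}X),\qquad X\in\mathcal T$$
(compare the smashing localisation in [SS, §9]).

The functor $\Theta_K$ preserves coproducts. It is also homological. Indeed, put $\mathcal T^-=\bigcup_m\mathcal T^{\le m}$. If $s\colon X\to X'$ has its cone in $\mathcal T^-$, then $X\to\tau^{\ge m}X$ factors uniquely through $s$ for all large $m$. The calculus of fractions therefore gives $\Theta_K(X)=\operatorname{Hom}_{\mathcal T/\mathcal T^-}(K,X)$. So (K) applies to $\Theta_K$.

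**Proposition 4.2.** If all $F_K^n$ preserve filtered colimits, then $\mathcal V$ is definable.

*Proof.* Each $\operatorname{Hom}(K,\Sigma^nH^p(-))=F_K^n\circ H^p$ is continuous. By induction on $m$, using truncation triangles, $\operatorname{Hom}(K,\tau^{[0,m)}-)$ is continuous for all compact $K$. Hence so is
$$\Psi_K=\varinjlim_m\operatorname{Hom}(K,\tau^{[0,m)}-).$$
The triangles $\tau^{[0,m)}X\to\tau^{\ge0}X\to\tau^{\ge m}X\to\Sigma\tau^{[0,m)}X$ are natural in $X$ and $m$. They give an exact sequence
$$\Theta_{\Sigma K}\to\Psi_K\to\operatorname{Hom}(K,\tau^{\ge0}-)\to\Theta_K\to\Psi_{\Sigma^{-1}K}.$$
Thus $\operatorname{Hom}(K,\tau^{\ge0}-)$ is continuous for every $K$. Since every $\operatorname{Hom}(K,-)$ is continuous, so is every $\operatorname{Hom}(K,\tau^{<0}-)$.

The common kernel of these last functors is $\mathcal V$, which is closed under products. Apply Lemma 4.1. ∎

**Lemma 4.3.** If $\lambda>|\mathcal T^c|$ is regular, then each $F_K$ is $\lambda$-tight.

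*Proof.* Put $\mu=|\mathcal T^c|$, and let $X=\bigcup_{\alpha<\lambda}X_\alpha$ in $\mathcal G$. After shifting $K$, it suffices to factor a given $f\colon K\to X$ through some $X_\alpha$.

Start with $W_0=K$ and $w_0=f$. Given $w_k\colon W_k\to X$, take the coproduct of all maps $C\to W_k$, with $C\in\mathcal T^c$, that are killed by $w_k$. Let $W_{k+1}$ be the cone of the resulting map to $W_k$, and extend $w_k$ to $w_{k+1}\colon W_{k+1}\to X$.

Passing to the sequential homotopy colimit gives $w\colon W\to X$, through which $f$ factors. Since $\mathbf yW=\varinjlim\mathbf yW_k$, the map $\mathbf yw$ is a monomorphism, and $\mathbf yW$ has at most $\mu$ elements in total.

By (K), the maps $H^p(w)$ and $\Theta_C(w)$ are monomorphisms. So $H^0W\subseteq X$, $H^pW=0$ for $p\ne0$, and $\Theta_C(W)=0$ for every compact $C$. In particular $\tau^{\ge1}W\to\tau^{\ge m}W$ is invertible for $m\ge1$, and therefore
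$$\operatorname{Hom}(C,\tau^{\ge1}W)=\Theta_C(W)=0 .$$
Hence $W\in\mathcal T^{\le0}$.

The subfunctors $N_\alpha=\ker(\mathbf yW\to\mathbf y(X/X_\alpha))$ form an increasing $\lambda$-chain. It is eventually constant, since $\lambda>\mu$ is regular. Applying the exact functor $\overline{H^0}$ shows that $H^0W\cap X_\alpha$ is eventually constant. By AB5, $H^0W\subseteq X_\alpha$ for some $\alpha$.

As $W\in\mathcal T^{\le0}$, the map $w$ factors through $H^0W\to X$, and hence through $X_\alpha$. ∎

**Proof of Theorem B.** Assume (G). Every exceptional cardinal exceeds $|\mathcal T^c|$. By Lemma 4.3 and Theorem 3.3, all $F_K^n$ preserve filtered colimits. Proposition 4.2 gives (D).

The implication (D)⇒(G) is the result of [SS] recalled in §1. For derivators, (D)⇒(H)⇒(G) holds without nondegeneracy by [La, §3 and Lemma 4.3]. ∎

**Proof of Theorem A.** Sufficiency is Proposition 4.2. Conversely, assume (D). Then (G) holds by [SS]. By Theorem 3.3, it suffices to show that $F_K$ is $\lambda$-tight for all regular $\lambda$.

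Let $X=\bigcup_{\alpha<\lambda}X_\alpha$ in $\mathcal G$, and put $N=\varinjlim\mathbf y(X/X_\alpha)$. By the long exact sequence, it is enough to prove $N=0$.

Since $\mathcal V$ is definable, the objects $\mathbf yE$, for $E\in\mathcal V$ pure-injective, cogenerate a torsion-free class which contains $\mathbf y\mathcal V$ and is closed under directed colimits ([K2]; see [La, §5.3]). This class contains $N$. On the other hand, $\operatorname{Hom}(\mathbf yZ,\mathbf yE)=\operatorname{Hom}(Z,E)$ for pure-injective $E$ [K1, Theorem 1.8]. For such $E\in\mathcal V$ we get
$$\operatorname{Hom}(N,\mathbf yE)=\varprojlim\operatorname{Hom}(X/X_\alpha,E)=\operatorname{Hom}_{\mathcal G}\bigl(\varinjlim X/X_\alpha,\ H^0E\bigr)=0 .$$
Thus $N=0$. ∎

## 5. Counterexamples over valuation domains

For an inverse system $A$ of abelian groups indexed by a limit ordinal $\lambda$, the derived limit $\lim^n_\lambda A$ is the cohomology of the standard complex
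$$C^n(A)=\prod_{\alpha_0<\dots<\alpha_n<\lambda}A_{\alpha_0}.$$
The map $\bigoplus_j\lim^n_\lambda A^j\to\lim^n_\lambda\bigoplus_jA^j$ is always injective, as one sees by projecting to the summands. Call a regular uncountable cardinal $\lambda$ *additive* if this map is bijective for all $n$ and all families $(A^j)$.

**Proposition 5.1.** If $\lambda$ is additive, then the conclusion of Theorem C holds for $\lambda$.

*Proof. The ring.* Order $\bigoplus_{\alpha<\lambda}\mathbb Ze_\alpha$ by the sign of the last nonzero coordinate. Give $Q=\mathbb Q(x_\alpha:\alpha<\lambda)$ the monomial valuation with $v(x_\alpha)=e_\alpha$, and let $R$ be its valuation ring. Then $|R|=|\mathrm D(R)^c|=\lambda$, and $Q$ is the increasing union of the free modules $x_\alpha^{-1}R$.

The bar resolution of this union gives
$$\operatorname{Ext}^n_R(Q,N)=\lim\nolimits^n_\lambda\operatorname{Hom}_R(x_\alpha^{-1}R,N).$$
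So every $\operatorname{Ext}^n_R(Q,-)$ preserves direct sums. It follows that $\mathbf R\!\operatorname{Hom}(Q,-)$ preserves coproducts of objects of $\mathrm D^{\ge0}(R)$. Indeed, its $n$th cohomology depends only on the truncation $\tau^{\le n}$, and one can induct on the length of that truncation.

*The t-structure.* Let $\mathrm D_{\rm tor}\subseteq\mathrm D(R)$ consist of the complexes with torsion cohomology. The functor
$$\Gamma=\Sigma^{-1}(Q/R)\otimes_R^{\mathbf L}-\ \colon\ \mathrm D(R)\to\mathrm D_{\rm tor}$$
has the right adjoint $\Lambda=\mathbf R\!\operatorname{Hom}(\Sigma^{-1}(Q/R),-)$. There are triangles
$$\Gamma X\to X\to Q\otimes_RX\xrightarrow{+},\qquad \mathbf R\!\operatorname{Hom}(Q,Y)\to Y\to\Lambda Y\xrightarrow{+}.$$
The functor $\Gamma$ kills complexes of $Q$-vector spaces. For $Y\in\mathrm D_{\rm tor}$, both $\Gamma Y\to\Gamma\Lambda Y$ and $\Gamma Y\to Y$ are therefore invertible. So the counit $\Gamma\Lambda Y\to Y$ is invertible, and $\Lambda$ is fully faithful. Put
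$$\mathcal U=\{X:\Gamma X\in\mathrm D^{\le-1}(R)\},\qquad\mathcal V=\Lambda(\mathrm D_{\rm tor}^{\ge0}).$$

The shift conditions are clear, and $\operatorname{Hom}(\mathcal U,\mathcal V)=0$ by adjunction. Applying $\Gamma$ to the fibre of $X\to\Lambda\tau^{\ge0}\Gamma X$ gives $\tau^{<0}\Gamma X$, so that fibre lies in $\mathcal U$. Thus $(\mathcal U,\mathcal V)$ is a t-structure.

Its heart is equivalent, via $\Lambda$, to the Grothendieck category of torsion $R$-modules. By the second triangle, $\Lambda$ preserves coproducts of objects of $\mathrm D_{\rm tor}^{\ge0}$. Hence (G) holds.

*Failure of (H) and (D).* Let $B=\Lambda(Q/R)\in\mathcal V$. The identity in $H^{-1}B=\operatorname{End}_R(Q/R)$ is not a torsion element, because $Q/R$ is nonzero and divisible. So $Q\otimes_RB$ is a nonzero object of $\mathcal U$, and it does not lie in $\mathcal V$. But it is the directed homotopy colimit of the complexes $x_\alpha^{-1}R\otimes_RB\cong B$. Thus (H) fails, and so does (D). ∎

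**Lemma 5.2.** Let $\lambda$ be regular and uncountable, with no measurable cardinal $\le\lambda$. If every $\lim^n_\lambda$ preserves countable direct sums, then $\lambda$ is additive.

*Proof.* Let $x\in\lim^n_\lambda\bigoplus_{j\in J}A^j$. A representing cocycle involves at most $\lambda$ indices, so we may assume $|J|\le\lambda$. For $S\subseteq J$, let $e_S$ be the projection onto the summands in $S$. Consider the ideal $\mathcal N=\{S:e_Sx=0\}$.

For disjoint sets $S_0,S_1,\dots$, the hypothesis shows that $e_{S_k}x=0$ for almost all $k$, and that $e_{\bigcup S_k}x=\sum e_{S_k}x$. So $\mathcal N$ is a σ-ideal, and the Boolean algebra $\mathcal P(J)/\mathcal N$ has no infinite antichain and is finite.

Thus $\mathcal N$ is a finite intersection of countably complete maximal ideals. These are principal, since there is no measurable cardinal $\le|J|$. Hence $\mathcal N$ contains a cofinite set, and $x$ comes from a finite subsum. ∎

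**Proof of Theorem C(1).** We use a Ramsey argument of the kind developed for derived limits in [BBMT]. The least weakly compact cardinal $\lambda$ is below every measurable cardinal, and satisfies $\lambda\to(\lambda)^{n+1}_\omega$ for all $n$ [Ka].

Let $c$ be an $n$-cocycle with values in $\bigoplus_{j<\omega}A^j$. Colour each $(n+1)$-tuple $a$ by the least $m$ such that $c(a)$ lies in the first $m$ summands. Choose a cofinal homogeneous set $H$, of colour $m$. The projection of $c$ to $\bigoplus_{j\ge m}A^j$ vanishes on tuples from $H$.

Restriction to a cofinal subset induces an isomorphism on derived limits [Mi]. So this projection is a coboundary, and $[c]$ comes from a finite subsum. Apply Lemma 5.2 and Proposition 5.1. ∎

## 6. A counterexample of size $\aleph_{\omega+1}$

For a limit ordinal $\lambda$, let $\mathrm{Add}_n(\lambda)$ be the statement that $\lim^q_\lambda$ preserves countable direct sums for all $q\le n$. We prove it by induction on $n$, descending from forcing extensions. The method is a higher-dimensional analogue of branch preservation arguments such as those in [LH].

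**Lemma 6.1.** Let $I$ be a finite linearly ordered set, and let $(G_i)_{i\in I}$ be generic over $V$ for a product $\prod_{i\in I}\mathbb P_i$. Write $G_S=(G_i)_{i\in S}$. For a family $(A_x)\in V$ of abelian groups, put
$$E^d=\bigoplus_{S\subseteq I,\ |S|=d}\Bigl(\prod_xA_x\Bigr)^{V[G_S]},\qquad E^{-1}=0,$$
with differential $\partial$ the alternating sum of the inclusions. Then $E^\bullet$ is exact in degrees $d<|I|$.

*Proof.* For a single group $A$, let $A[S]$ be the group of $\prod_{i\in S}\mathbb P_i$-names for elements of $A$, modulo forced equality. It suffices to prove the corresponding exactness for the complex with terms $\bigoplus_{|S|=d}A[S]$. Indeed, given a cocycle in $E^d$, choose names for it and restrict the posets below a condition of $G_I$ that forces the cocycle identities. Then choose, in $V$, names for a primitive at every coordinate $x$.

We prove the assertion about names by induction on $d$, simultaneously in all forcing extensions. The case $d=0$ is clear.

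Let $f=(f_S)$ be a cocycle of degree $d\ge1$. Choose a condition $(p_i)_{i\in I}$ deciding all the $f_S$. The decided values form a cocycle in the augmented cochain complex of a simplex, which is acyclic. After subtracting a coboundary, we may assume these values are zero.

Call $i$ *bad* if $p_i\notin G_i$. Say that $f$ has *order $\ge r$* if it is forced that $f_S=0$ whenever $S$ has fewer than $r$ bad elements. Our $f$ has order $\ge1$, and a cochain of order $\ge d+1$ is zero. So it suffices to raise the order from $r$ to $r+1$, for $1\le r\le d$, by subtracting a coboundary.

Fix $J\subseteq I$ with $|J|=r$. Work in an extension $V[G_J]$ in which all elements of $J$ are bad, and restrict each $\mathbb P_i$ with $i\notin J$ below $p_i$. Up to the signs that come from moving $J$ to the end of $I$, the family
$$(f_{J\cup S'})_{S'\subseteq I\setminus J,\ |S'|=d-r}$$
is a cocycle for these posets. This is because the terms of the cocycle identity that omit an element of $J$ vanish, as $f$ has order $\ge r$. Since $d-r<|I\setminus J|$, the induction hypothesis provides a primitive. (If $r=d$, the family is zero.)

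Choose names for this primitive, and define a cochain $g^J$ of degree $d-1$ as follows. If $J$ is exactly the set of bad elements of $S$, let $g^J_S$ be the value of the primitive at $S\setminus J$, with the corresponding sign. Otherwise let $g^J_S=0$.

Then $(\partial g^J)_S$ vanishes unless $J$ is contained in the set of bad elements of $S$. It equals $f_S$ when $J$ is exactly that set. Hence $f-\sum_{|J|=r}\partial g^J$ has order $\ge r+1$. ∎

A *$V$-measure* on $\lambda$ will mean an ultrafilter on $\mathcal P(\lambda)^V$, possibly in an extension of $V$, that contains all final segments and contains a piece of every countable partition of $\lambda$ lying in $V$.

**Proposition 6.2.** Let $n\ge1$. Suppose that $\mathbb P$ adds a $V$-measure on $\lambda$, and that $\mathbb P^r$ forces $\mathrm{Add}_{n-1}(\lambda)$ for each finite $r\ge1$. Then, in $V$, the functor $\lim^n_\lambda$ preserves countable direct sums.

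*Proof.* Let $A=\bigoplus_{j<\omega}A^j$ in $V$, and put $A^{\ge m}=\bigoplus_{j\ge m}A^j$. Take $|I|=n+3$, and let $(G_i)_{i\in I}$ be $\mathbb P^I$-generic. For $S\subseteq I$, put
$$\overline C_S=\varinjlim_m\,C^\bullet(A^{\ge m})^{V[G_S]},$$
where the transition maps are the projections. The vanishing of $H^q(\overline C_S)$ says precisely that, in $V[G_S]$, every class in $\lim^q_\lambda A$ comes from a finite subsum. We must prove $H^n(\overline C_\emptyset)=0$.

Put $D^d=\bigoplus_{|S|=d}\overline C_S$. We show that the map $H^n(D^0)\to H^n(D^1)$ is both injective and zero.

*The map is injective.* Put $Z^d=\ker(D^d\to D^{d+1})$. By Lemma 6.1 and exactness of directed colimits, $Z^1\cong D^0$, and there are exact sequences of complexes
$$0\to Z^d\to D^d\to Z^{d+1}\to0\qquad(1\le d\le n+1).$$
By hypothesis, $H^q(D^d)=0$ for $q<n$ and $d\ge1$. The connecting maps therefore give surjections
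$$0=H^{-1}(Z^{n+2})\twoheadrightarrow H^0(Z^{n+1})\twoheadrightarrow\cdots\twoheadrightarrow H^{n-1}(Z^2).$$
The last group maps onto the kernel of $H^n(D^0)\to H^n(D^1)$.

*The map is zero.* Let $c\in C^n(A)^V$ be a cocycle. Work in $V[G_i]$, and choose a $V$-measure $W$ there. Let $B^j_\alpha$ be the ultrapower of $A^j_\alpha$ by $W$, formed from functions in $V$. Then $A^j$ is a subsystem of $B^j$. Put $B=\bigoplus_jB^j$.

For $a=(\alpha_0<\dots<\alpha_{n-1})$, define
$$b(a)_j=[\gamma\mapsto c(a,\gamma)_j]_W\in B^j_{\alpha_0},$$
where the function is defined for $\gamma>\alpha_{n-1}$. The finite support of $c(a,\gamma)$ is constant on a set in $W$. So $b(a)$ has finite support, and $b\in C^{n-1}(B)$.

The cocycle identity for $(\alpha_0,\dots,\alpha_n,\gamma)$ gives $\delta b=(-1)^nc$. Thus $[c]$ lies in the image of the connecting map $\lim^{n-1}_\lambda(B/A)\to\lim^n_\lambda A$. Now $B/A=\bigoplus_jB^j/A^j$, and $\mathrm{Add}_{n-1}(\lambda)$ holds in $V[G_i]$. Hence $[c]$ comes from a finite subsum there, so it vanishes in $H^n(\overline C_{\{i\}})$. ∎

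We now use Magidor's model [Ma]. Start with supercompact cardinals $\kappa_2<\kappa_3<\cdots$, and put $\kappa_1=\omega_1$. Let $M$ be the extension by the full-support iteration of the Lévy collapses $\operatorname{Col}(\kappa_m,{<}\kappa_{m+1})$, for $m\ge1$. In $M$ we have $\kappa_m=\omega_m$. The tail of the iteration starting at stage $m$ is $\kappa_m$-directed closed, meaning that directed sets of size $<\kappa_m$ have lower bounds.

The next lemma is the standard generic supercompactness of this model ([Ma]; see also [CFM]). We recall the argument.

**Lemma 6.3.** Let $n\ge1$, let $V$ be an extension of $M$ by $\omega_{n+1}$-directed closed forcing, and suppose $\operatorname{cf}^V(\lambda)\ge\omega_{n+1}$. Then some $\omega_n$-directed closed forcing in $V$ adds a $V$-measure on $\lambda$.

*Proof.* Put $\kappa=\kappa_{n+1}$. Write $V=V_0[g][h]$, where:

- $V_0$ is the extension by the stages before $n$, so that $\kappa$ is still supercompact in $V_0$;
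- $g$ is generic for $\operatorname{Col}(\omega_n,{<}\kappa)$;
- $h$ is generic for a $\kappa$-directed closed poset $\mathbb S\in V_0[g]$.

Take a $\chi$-supercompactness embedding $j\colon V_0\to N$ with critical point $\kappa$, where $\chi$ is sufficiently large compared with $\lambda$ and $|\mathbb S|$.

By the absorption lemma [Ma, Lemma 3], the inclusion of $\operatorname{Col}(\omega_n,{<}\kappa)$ in $\operatorname{Col}(\omega_n,{<}j(\kappa))$ extends to a complete embedding of $\operatorname{Col}(\omega_n,{<}\kappa)*\dot{\mathbb S}$ with $\omega_n$-closed quotient. Forcing with this quotient over $V$ lifts $j$ to $V_0[g]\to N[g']$, with $h\in N[g']$.

The set $j[h]\in N[g']$ is directed and has size $<j(\kappa)$, so it has a lower bound in $j(\mathbb S)$. Forcing below that bound lifts $j$ to $j\colon V\to N'$. This second forcing is also $\omega_n$-closed, since $N[g']$ is closed under sequences of length $<\omega_n$ in $V_0[g']$.

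We have $j[\lambda]\in N'$ and $\operatorname{cf}^{N'}(j(\lambda))\ge j(\kappa)>\lambda$. So $\rho=\sup j[\lambda]<j(\lambda)$. The set $\{S\in\mathcal P(\lambda)^V:\rho\in j(S)\}$ is a $V$-measure.

Finally, by absorption again, the $\omega_n$-closed forcing just used embeds completely into the completion of a sufficiently large $\operatorname{Col}(\omega_n,\chi')$. This collapse is $\omega_n$-directed closed and also adds a $V$-measure. ∎

**Theorem 6.4.** Let $n\ge0$. In every extension $V$ of $M$ by $\omega_{n+1}$-directed closed forcing, $\mathrm{Add}_n(\lambda)$ holds for every ordinal $\lambda$ of cofinality at least $\omega_{n+1}$.

*Proof.* For $n=0$, let $(a_\alpha)\in\lim_\lambda\bigoplus_jA^j$. The finite supports of the $a_\alpha$ increase with $\alpha$. They stabilise because $\lambda$ has uncountable cofinality.

Let $n\ge1$. By induction, $\mathrm{Add}_{n-1}(\lambda)$ holds in $V$. Take $\mathbb P$ from Lemma 6.3. An extension of $V$ by $\mathbb P^r$ is an extension of $M$ by $\omega_n$-directed closed forcing, and $\lambda$ has cofinality at least $\omega_n$ there. By induction, it satisfies $\mathrm{Add}_{n-1}(\lambda)$. Proposition 6.2 now gives $\mathrm{Add}_n(\lambda)$ in $V$. ∎

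**Proof of Theorem C(2).** By Theorem 6.4, applied to the trivial extension, $M$ satisfies $\mathrm{Add}_n(\aleph_{\omega+1})$ for every $n$. By Lemma 5.2, $\aleph_{\omega+1}$ is additive in $M$. Apply Proposition 5.1. ∎

## References

- [AR] J. Adámek, J. Rosický, *Locally Presentable and Accessible Categories*, Cambridge Univ. Press, 1994.
- [AMV] L. Angeleri Hügel, F. Marks, J. Vitória, Torsion pairs in silting theory, *Pacific J. Math.* 291 (2017).
- [BBMT] N. Bannister, J. Bergfalk, J. T. Moore, S. Todorcevic, A descriptive approach to higher derived limits, arXiv:2203.00165.
- [CFM] J. Cummings, M. Foreman, M. Magidor, Squares, scales and stationary reflection, *J. Math. Log.* 1 (2001).
- [Ka] A. Kanamori, *The Higher Infinite*, 2nd ed., Springer, 2003.
- [K1] H. Krause, Smashing subcategories and the telescope conjecture — an algebraic approach, *Invent. Math.* 139 (2000).
- [K2] H. Krause, Coherent functors in stable homotopy theory, *Fund. Math.* 173 (2002).
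- [La] R. Laking, Purity in compactly generated derivators and t-structures with Grothendieck hearts, arXiv:1804.01326.
- [LH] C. Lambie-Hanson, Squares and narrow systems, arXiv:1510.04067.
- [LL] C. Lambie-Hanson, P. Lücke, Squares, ascent paths, and chain conditions, arXiv:1709.04537.
- [Ma] M. Magidor, Reflecting stationary sets, *J. Symbolic Logic* 47 (1982).
- [Mi] B. Mitchell, The cohomological dimension of a directed set, *Canad. J. Math.* 25 (1973).
- [PS] C. E. Parra, M. Saorín, The HRS tilting process and Grothendieck hearts of t-structures, arXiv:2001.08638.
- [SS] M. Saorín, J. Šťovíček, t-Structures with Grothendieck hearts via functor categories, *Selecta Math.* 29 (2023); arXiv:2003.01401.
- [SSV] M. Saorín, J. Šťovíček, S. Virili, t-Structures on stable derivators and Grothendieck hearts, arXiv:1708.07540.
- [T1] S. Todorcevic, Partitioning pairs of countable ordinals, *Acta Math.* 159 (1987).
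- [T2] S. Todorcevic, *Walks on Ordinals and Their Characteristics*, Birkhäuser, 2007.
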